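\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Kbar}{\overline K}
\newcommand{\calG}{\mathcal G}
\newcommand{\calR}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Li}{Li}

\newtheorem{thm}{Theorem}[section]
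\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{romanenum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\begin{document}
\title{Determining monodromy groups from one Frobenius polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina showed, under the Mumford--Tate conjecture, that two random Frobenius polynomials of an abelian variety over a number field determine the root datum of its Mumford--Tate group, with its Galois action and weights. We give an explicit construction that needs only one polynomial. We bound the number of exceptional primes; under GRH the bound saves a power and is uniform in the abelian variety. The construction also applies to the cohomology of any smooth projective variety that satisfies the analogous conjectures. By a separate argument, which gives no practical algorithm, we show without any conjecture that one random Frobenius polynomial determines the same data, as well as all the connected $\ell$-adic monodromy groups and the endomorphism algebra.
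\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K\subseteq\CC$, and put $V_A:=H_1(A(\CC),\QQ)$. We write $G_A^\circ\subseteq\GL_{V_A}$ for the \defi{Mumford--Tate group} of $A$. For a prime $\ell$, let $G_{A,\ell}$ be the Zariski closure of the image of $\Gal_K$ acting on $V_\ell(A)=V_A\otimes\QQ_\ell$. The \defi{Mumford--Tate conjecture} asserts that $G_{A,\ell}^\circ=(G_A^\circ)_{\QQ_\ell}$.

The component group of $G_{A,\ell}$ cuts out a finite Galois extension $K^\conn/K$ that is independent of $\ell$ \cite{Ser00}. Let $\Sigma(x)$ be the set of primes $\p$ of $K$ with $N(\p)\leq x$ that have good reduction and split completely in $K^\conn$. Its cardinality has order $x/\log x$. We denote the Frobenius polynomial at $\p$ by $P_{A,\p}$.

A connected reductive group $G$ over $\QQ$ has a root datum $\Psi(G)$ and an outer Galois action $\mu_G\colon\Gal_\QQ\to\Out(\Psi(G))$, which together describe $G$ up to an inner twist. Zywina \cite[Theorem~1.1]{Zyw20} proved that, for almost all $\q$ and $\p$ that split completely in $K^\conn$, the pair $(P_{A,\q},P_{A,\p})$ determines $\Psi(G_A^\circ)$, $\mu_{G_A^\circ}$ and the weights of $V_A$. He assumed the Mumford--Tate conjecture and a compatibility of Frobenius classes. Kisin and Zhou \cite{KZ} have since proved the latter at primes not dividing $2$.

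The second polynomial plays one role in that proof. The splitting field $E$ of $P_{A,\p}$ contains a field $k$, independent of $\p$, for which $\Gal(E/k)$ is the Weyl group, and $k$ is found by intersecting $E$ with the splitting field of $P_{A,\q}$. We find $k$ inside $E$ by its size instead. Let $d_M$ be the absolute value of the discriminant of a number field $M$.

\begin{constr}\label{C:rule}
The input is a monic integer polynomial $P$ with $P(0)\neq0$ and a real number $\theta\geq1$. Let $E\subseteq\Qbar$ be the splitting field of $P$, and let $\Phi\subseteq E^\times$ be the group generated by the zeros of $P$. We stop if $\Phi$ has torsion.
\begin{enumerate}
\item Let $k(P,\theta)$ be the compositum of the fields $M\subseteq E$ that are Galois over $\QQ$ and have $d_M\leq\theta$.
\item For each $s\in\Gal(E/k(P,\theta))$ that acts on $\Phi\otimes\QQ$ as a reflection, let $a_s$ be a generator of the cyclic group $\{a\in\Phi: s(a)=a^{-1}\}$.
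\item Put $\alpha_s:=a_s^2$ if $s$ acts trivially on $\Phi/\Phi^2$ and the product of the primes $\ell\nmid P(0)$ at which $N_{\QQ(a_s)/\QQ}(1+a_s)$ has odd valuation exceeds $\theta$. Otherwise put $\alpha_s:=a_s$.
\end{enumerate}
The output $\Psi(P,\theta)$ has character group $\Phi$ and roots $\alpha_s^{\pm1}$. Its coroots are defined by $s(\chi)=\chi\cdot\alpha_s^{-\ang{\chi,\alpha_s^\vee}}$.
\end{constr}

Let $G\subseteq\GL_V$ be a connected reductive group over $\QQ$. We say that $(P,\theta)$ \defi{recovers} $(G,V)$ if there is an isomorphism from the character group of $\Psi(G)$ to $\Phi$ under which
\begin{itemize}
\item the root datum $\Psi(G)$ becomes $\Psi(P,\theta)$,
\item the action of $\Gal_\QQ$ on $\Phi$ preserves the root datum and induces $\mu_G$,
\item the weights of $V$ become the zeros of $P$, with the same multiplicities.
\end{itemize}
When $\theta$ is omitted, it is understood to be $\theta(P):=\log\log(16|P(0)|)$. The output then depends on $P$ alone.

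\begin{thm}\label{T:main}
Assume the Mumford--Tate conjecture for $A$. There is a $\delta>0$ such that $P_{A,\p}$ recovers $(G_A^\circ,V_A)$ for all but $O(x/(\log x)^{1+\delta})$ of the primes $\p\in\Sigma(x)$.

Conversely, if some Frobenius polynomial of $A$ recovers $(G_A^\circ,V_A)$, then the Mumford--Tate conjecture holds for $A$.
\end{thm}

\begin{remark}\hfill
\begin{romanenum}
\item The deductions in \cite[\S1]{Zyw20} now give the identity component of the Sato--Tate group, and the dimensions of the spaces of Hodge classes, from one polynomial.
\item For abelian varieties the first case of step (3) does not arise, by Lemma~\ref{L:primitive}. The roots are just the primitive vectors that the reflections negate. This replaces the case-by-case search for roots in \cite[\S7]{Zyw20}.
\end{romanenum}
\end{remark}

\subsection{Removing the Mumford--Tate conjecture}

By Theorem~\ref{T:main}, the correctness of Construction~\ref{C:rule} is equivalent to the Mumford--Tate conjecture, which we do not prove. However, the assertion that one polynomial \emph{determines} the data above needs no conjecture.

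Let $[A]$ be the class of $A$ up to geometric isogeny and Galois conjugation. Thus $[A]=[A']$, for $A'$ defined over a number field $K'$, if some isomorphism $\Kbar\to\overline{K'}$ carries $A_{\Kbar}$ to a variety isogenous to $A'_{\overline{K'}}$.

\begin{thm}\label{T:unconditional}\hfill
\begin{romanenum}
\item There is a function $\calR$ of one polynomial with the following property. For every $A/K$ there is a $\delta>0$ such that $\calR(P_{A,\p})=[A]$ for all but $O(x/(\log x)^{1+\delta})$ of the primes $\p\in\Sigma(x)$. For these $\p$, the polynomial $P_{A,\p}$ determines, up to isomorphism,
\begin{itemize}
\item $\Psi(G_A^\circ)$, $\mu_{G_A^\circ}$ and the weights of $V_A$ with their multiplicities,
\item $(G_A^\circ)_{\QQ_\ell}$ and $G_{A,\ell}^\circ$, with their actions on $V_\ell(A)$, for every $\ell$,
\item the algebra $\End(A_{\Kbar})\otimes\QQ$.
\end{itemize}
\item Let $I$ be an invariant of abelian varieties over number fields $K\subseteq\CC$. Suppose that there are an integer $m$ and a function $f$ such that, for every $A$, we have $I(A)=f(P_{A,\p_1},\dots,P_{A,\p_m})$ for almost all $\p_1,\dots,\p_m$ that split completely in $K^\conn$. Then $I(A)$ depends only on $[A]$.
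\end{romanenum}
\end{thm}

In (ii), each $\p_i$ avoids a set of density $0$ that may depend on the earlier primes, as in \cite{Zyw20}. So one random polynomial determines everything that any fixed number of them determines.

\begin{remark}
The function $\calR$ searches a list of all abelian varieties for the first one with the given Frobenius polynomial. It is not a practical method. In particular it does not conflict with the examples of \cite[\S1.4]{Zyw20}, where factorization patterns and Galois groups fail to reveal the endomorphism algebra. The rigidity statement behind it, Proposition~\ref{P:rigid}, is a variant of results of Rajan \cite{Raj} and Khare--Larsen \cite{KL}.
\end{remark}

\subsection{Splitting fields of Frobenius polynomials}

Let $E_\p$ be the splitting field of $P_{A,\p}$, and let $k$ be the field fixed by $\ker\mu_{G_A^\circ}$. Step (1) of the construction works because of a gap among the discriminants of the subfields of $E_\p$.

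\begin{thm}\label{T:gap}
Assume the Mumford--Tate conjecture for $A$. There is a $\delta>0$ such that the following holds for all but $O(x/(\log x)^{1+\delta})$ of the primes $\p\in\Sigma(x)$. We have $k\subseteq E_\p$, the group $\Gal(E_\p/k)$ is the Weyl group of $G_A^\circ$, and every Galois subfield $M\subseteq E_\p$ satisfies $M\subseteq k$ or $d_M>(\log x)^\delta$.
\end{thm}

\begin{remark}
The statement about $\Gal(E_\p/k)$, with an exceptional set of density $0$, is \cite[Theorem~1.4]{Zyw20}. Sieving by the types of maximal tori modulo $\ell$ comes from \cite{Cha,JKZ,Zyw14}. The number of $\p$ for which $E_\p$ \emph{equals} a given field was bounded by Cojocaru--Fouvry--Murty \cite{CFM} for elliptic curves, and by Burungale--Hida--Lai \cite{BHL} for simple non-CM abelian varieties. Here we must treat all subfields of small discriminant at once.
\end{remark}

\subsection{Effective bounds}

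It is noted in \cite[\S1.6]{Zyw20} that the exceptional sets there are hard to control. Under the generalized Riemann hypothesis (GRH), ours can be bounded uniformly. Let $h(A)$ be the stable Faltings height. Let $D$ be the product of the rational primes that ramify in $K$ or lie below a prime of bad reduction. Put
\[
H:=\max\{2,\,[K:\QQ],\,h(A),\,\log D\}.
\]

\begin{thm}\label{T:GRH}
Assume GRH and the Mumford--Tate conjecture for $A$. There are $\gamma,\delta>0$, depending only on $g$, such that for $x\geq H^\gamma$ the pair $(P_{A,\p},x^\delta)$ recovers $(G_A^\circ,V_A)$ for all but at most $x^{-\delta}|\Sigma(x)|$ of the primes $\p\in\Sigma(x)$.
\end{thm}

\subsection{Other varieties}\label{SS:other}

Let $Y$ be a smooth projective variety over $K$, and fix $j\geq1$ such that its $j$-th Betti number $n$ is nonzero. Let $(\rho_\ell,V_\ell)$ be the semisimplification of the dual of $H^j(Y_{\Kbar},\QQ_\ell)$. Define $G_\ell$, $K^\conn$, $\Sigma(x)$ and $P_\p$ as for abelian varieties. By Deligne, $P_\p$ has integer coefficients, is independent of $\ell$, and has zeros of absolute value $N(\p)^{j/2}$. For a connected reductive group $G$, let $G^\sharp$ be the spectrum of its algebra of class functions.

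\begin{defn}\label{D:form}
A connected reductive group $G\subseteq\GL_V$ over $\QQ$ is a \defi{rational form} for $(Y,j)$ if there are a finite set $S$ of primes and isomorphisms $V_\ell\cong V\otimes\QQ_\ell$, for $\ell\notin S$, such that:
\begin{enumerate}[label=(\alph*)]
\item $G_\ell^\circ=G_{\QQ_\ell}$ for all $\ell\notin S$;
\item for each prime $\PP$ of $K^\conn$ not above $S$, there is an $F_\PP\in G^\sharp(\QQ)$ that is the class of $\rho_\ell(\Frob_\PP)$ for all $\ell\notin S$ with $\PP\nmid\ell$.
\end{enumerate}
\end{defn}

For the Mumford--Tate group, (a) and (b) are the analogues of the two conjectures assumed in \cite{Zyw20}. When $Y=A$ and $j=1$, condition (b) is \cite[Theorem~1.1]{KZ}, with $S$ consisting of $2$ and the primes below the primes of bad reduction.

\begin{thm}\label{T:general}
Let $G\subseteq\GL_V$ be a rational form for $(Y,j)$. For every $\kappa>0$, the polynomial $P_\p$ recovers $(G,V)$ for all but $O\big(x/(\log x\,(\log\log x)^\kappa)\big)$ of the primes $\p\in\Sigma(x)$.
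\end{thm}

\begin{remark}\hfill
\begin{romanenum}
\item For hyper-K\"ahler varieties with $b_2\geq4$, Ito and Zou \cite{IZ} prove (a) and (b) for the Mumford--Tate group in every degree, after a finite extension of $K$.
\item The method of \cite{Zyw20} needs minuscule weights. In general the weights and the Weyl group do not determine the roots. For instance, they are the same for $\mathrm{SO}_{2r+1}$ and for $\mathrm{Sp}_{2r}$ acting in dimension $2r+1$. Step (3) separates such groups by means of Zassenhaus's formula for the spinor norm \cite{Zas}. Related restrictions on square classes of values of Frobenius polynomials appear in \cite{EJ}.
\end{romanenum}
\end{remark}

\subsection{An example}

Let $A$ be an elliptic curve, and suppose that the zeros $\pi,\bar\pi$ of $P_{A,\p}$ are multiplicatively independent. Then $E=\QQ(\pi)$ is imaginary quadratic. The construction returns the torus $\mathrm{Res}_{E/\QQ}\GG_m$ if $d_E\leq\theta$. Otherwise it returns $\GL_2$, with roots $(\pi/\bar\pi)^{\pm1}$.

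Some information beyond the Galois module $\Phi$ and its weights is necessary here. These depend only on $E$, and every imaginary quadratic $E$ occurs at almost all split primes of some CM curve. A rule that saw nothing else would therefore always have to return a torus.

\subsection{Structure of paper}

The group theory is in \S\ref{S:reductive}. In \S\ref{S:monodromy} we collect results on Galois images and set up a sieve. We study splitting fields in \S\ref{S:Galois}. In \S\ref{S:datum} we justify step (3) and prove Theorems~\ref{T:main}, \ref{T:gap}, \ref{T:GRH} and \ref{T:general}. The proof of Theorem~\ref{T:unconditional}, in \S\ref{S:unconditional}, uses only \S\ref{SS:generic}.

\subsection{Notation}

Character groups of tori are written additively. We fix an embedding $\Qbar\hookrightarrow\Qbar_\ell$ for each $\ell$. Implied constants may depend on the variety, on $K$ and on the rational form, except in \S\ref{SS:finite} and \S\ref{SS:GRH}. The variable $x$ is always sufficiently large.

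\section{Reductive groups}\label{S:reductive}

\subsection{The Cartan torus}

Let $G$ be a connected reductive group over a perfect field $F$. Its \defi{Cartan torus} $T$ is the torus over $F$ that is canonically identified, over $\overline F$, with the quotient of any Borel subgroup by its unipotent radical. Let $\Psi(G)=(X,R,X^\vee,R^\vee)$ be the root datum on the character group $X$ of $T$, and let $W$ be the Weyl group. The reflections in $W$ are the $s_\alpha$ with $\alpha\in R$.

The Galois action $\varphi\colon\Gal_F\to\Aut(\Psi(G))$ on $X$ lifts $\mu_G$ and preserves the positive roots. Hence $\ker\varphi=\ker\mu_G$. Put $\Gamma:=W\cdot\varphi(\Gal_F)$.

Chevalley's theorem identifies $G^\sharp$ with $T/W$ over $F$. For $g\in G(\overline F)$, let $t_g\in T(\overline F)$ be a point with the same image in $T/W$; it is unique up to $W$. The eigenvalues of $g$ in a representation are the values of the weights at $t_g$. For a reductive group scheme over $\ZZ_\ell$, the formation of $t_g$ commutes with reduction modulo $\ell$, since the characters of the Weyl modules span $\ZZ[X]^W$.

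\subsection{Roots and reflections}

Now take $F=\QQ$. Call a root $\alpha$ \defi{symplectic} if $\alpha\in2X$, and \defi{orthogonal} if $\alpha^\vee\in2X^\vee$. For any root $\alpha$, let $a\in X$ and $b\in X^\vee$ be the primitive vectors of which $\alpha$ and $\alpha^\vee$ are positive multiples. Write the orbit $\Gamma a$ as $\{\pm a_1,\dots,\pm a_h\}$, without repetitions and with $a_1=a$. Define
\begin{equation}\label{E:nu}
\varepsilon:=a_1+\dots+a_h,\qquad
\nu_\alpha(t):=\prod_{a'\in\Gamma a}(1+a'(t))=\varepsilon(t)^{-1}\prod_{i=1}^h(1+a_i(t))^2 .
\end{equation}
The function $\nu_\alpha$ lies in $\ZZ[X]^\Gamma$, so it is a class function on $G$ defined over $\QQ$.

\begin{lemma}\label{L:roots}\hfill
\begin{romanenum}
\item The reflection $s_\alpha$ is trivial on $X/2X$ if and only if $\alpha$ is symplectic or orthogonal, and no root is both. We have $\alpha=2a$ if $\alpha$ is symplectic, and $\alpha=a$ otherwise.
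\item If $\alpha$ is symplectic or orthogonal, then $\ang{\varepsilon,b}=1$.
\item If $\alpha$ is orthogonal, then $\ang{\varepsilon,\beta^\vee}$ is even for every $\beta\in R$.
\end{romanenum}
\end{lemma}
\begin{proof}
Write $\alpha=ea$ and $\alpha^\vee=e'b$. Then $ee'\ang{a,b}=2$ and $\chi-s_\alpha\chi=ee'\ang{\chi,b}a$ for $\chi\in X$. This gives (i), and shows that $\ang{a,b}=1$ in the situation of (ii).

In that situation, take $i\neq1$, and let $s_i$ be the $\Gamma$-conjugate of $s_\alpha$ that negates $a_i$. The product $s_\alpha s_i$ has finite order and is trivial modulo $2$, so it has order at most $2$ by Minkowski's lemma. Thus $s_\alpha$ commutes with $s_i$, and $s_\alpha a_i=\pm a_i$. The sign is $+$ because $a_i\neq\pm a$. So $\ang{a_i,b}=0$, which proves (ii).

For (iii), note that $s_\beta$ permutes the $\pm a_i$. Therefore $\ang{\varepsilon,\beta^\vee}\beta=\varepsilon-s_\beta\varepsilon$ lies in $2X$, and we are done unless $\beta\in2X$. Each $a_i$ is an orthogonal root. So if $\beta\in2X$, then the Cartan integer $\ang{\beta,a_i^\vee}$ is divisible by $4$, and hence is $0$. It follows that $\ang{a_i,\beta^\vee}=0$ for all $i$.
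\end{proof}

The next lemma is a form of Zassenhaus's formula.

\begin{lemma}\label{L:spinor}
Let $\alpha$ be orthogonal. For each prime $\ell$, there is a continuous homomorphism $\sn\colon G(\QQ_\ell)\to\QQ_\ell^\times/(\QQ_\ell^\times)^2$ such that $\sn(g)$ is the class of $\nu_\alpha(g)$ whenever $\nu_\alpha(g)\neq0$.
\end{lemma}
\begin{proof}
The lattice $\widetilde X:=X+\ZZ\varepsilon/2$ is stable under $\Gamma$. By Lemma~\ref{L:roots}, it contains $X$ with index $2$ and pairs integrally with the coroots. It therefore defines a central isogeny $\widetilde G\to G$ over $\QQ$ with kernel $\{\pm1\}$. Let $\sn$ be the connecting homomorphism to $H^1(\QQ_\ell,\{\pm1\})$. Its kernel is open.

Let $\tilde\nu$ be the sum, as functions, of the $2^h$ characters $(\pm a_1\pm\dots\pm a_h)/2$. This set of characters is stable under $\Gamma$, so $\tilde\nu$ is a class function on $\widetilde G$ over $\QQ$. We have $\tilde\nu^2=\nu_\alpha$. We also have $\tilde\nu(-\tilde g)=-\tilde\nu(\tilde g)$, since none of the characters lies in $X$.

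Let $\tilde g\in\widetilde G(\Qbar_\ell)$ lift $g$, where $\nu_\alpha(g)\neq0$. For $\sigma\in\Gal_{\QQ_\ell}$ we get $\sigma(\tilde g)\tilde g^{-1}=\sigma(\tilde\nu(\tilde g))/\tilde\nu(\tilde g)$. The left side is the cocycle defining $\sn(g)$, and the right side is the Kummer cocycle of $\nu_\alpha(g)$.
\end{proof}

\subsection{Groups over finite fields}\label{SS:finite}

Let $\calG$ be a connected reductive group over $\FF_\ell$ with the same root datum as $G$. Let $\calG^\scn$ be the simply connected cover of its derived group, and let $N$ be the image of $\calG^\scn(\FF_\ell)$ in $\calG(\FF_\ell)$. By Lang's theorem, $T'(\FF_\ell)$ surjects onto $\calG(\FF_\ell)/N$ for every maximal torus $T'$. If $\ell\geq5$, then $\calG^\scn(\FF_\ell)$ is perfect, and so $N$ is perfect and is the commutator subgroup of $\calG(\FF_\ell)$.

Suppose that $\calG$ is split, and let $C$ be a conjugacy class of $W$. We say that $g\in\calG(\FF_\ell)$ has \defi{type} $C$ if no root kills $t_g$, the stabilizer of $t_g$ in $W$ is trivial, and Frobenius sends $t_g$ to $w^{-1}t_g$ with $w\in C$. Part (ii) below is essentially \cite[Proposition~4.6]{JKZ}.

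\begin{lemma}\label{L:count}\hfill
\begin{romanenum}
\item Let $B\subseteq X-\{0\}$ be a finite set stable under $W$ and Frobenius. The proportion of $g\in\calG(\FF_\ell)$ with $\chi(t_g)=1$ for some $\chi\in B$ is $O(1/\ell)$.
\item If $\calG$ is split, the elements of type $C$ make up a proportion $|C|/|W|+O(1/\ell)$ of each coset of $N$.
\item Suppose that $\calG$ is split and $\alpha$ is symplectic. For each square class in $\FF_\ell^\times$, the elements $g$ with $\nu_\alpha(g)$ in that class make up a proportion at least $1/(2|W|)-O(1/\ell)$ of each coset of $N$.
\end{romanenum}
The constants depend only on the root datum and on $B$.
\end{lemma}
\begin{proof}
A torus of dimension $d$ over $\FF_\ell$ has between $(\ell-1)^d$ and $(\ell+1)^d$ rational points. A rational point killed by a nonzero character is killed by all its Frobenius conjugates. If these lie in a fixed finite set, they cut out a subgroup of smaller dimension with a bounded number of components. So such a character kills a proportion $O(1/\ell)$ of the rational points.

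The conjugacy classes of maximal tori of $\calG$ correspond to the Frobenius-twisted conjugacy classes $C$ of $W$. A torus $T'$ of class $C$ has $\frac{|C|}{|W|}\cdot\frac{|\calG(\FF_\ell)|}{|T'(\FF_\ell)|}$ conjugates \cite[\S3.3]{Carter}. An element $g$ for which no root kills $t_g$ lies in exactly one maximal torus. In each torus, a proportion $1-O(1/\ell)$ of the points is killed by no element of $B\cup R$. Summing over the tori gives (i).

For (ii), choose a finite $W$-stable set of generators $\chi$ of $X$. Let $B_0$ consist of the roots and the nonzero differences $w\chi-\chi$. A point of $T'(\FF_\ell)$ has type $C$ exactly when no element of $B_0$ kills it. The elements of $B_0$ lie in the root lattice, so they remain nonzero on the preimage $T'^{\scn}$ of $T'$ in $\calG^\scn$. They therefore kill a proportion $O(1/\ell)$ of each coset of the image of $T'^{\scn}(\FF_\ell)$. Every coset of $N$ meets $T'(\FF_\ell)$ in the same number of these cosets, and (ii) follows.

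For (iii), we use only the split tori. Let $u\in\FF_\ell^\times$ be a nonsquare. Multiplication by $b(u)=\alpha^\vee(u)$ preserves the cosets of $N$, and by Lemma~\ref{L:roots}(ii) it changes the square class of $\varepsilon(t)$. If no root kills $t$, then $a_i(t)\neq-1$ because $2a_i\in R$. So $\nu_\alpha(t)$ is nonzero, and it has the square class of $\varepsilon(t)$ by \eqref{E:nu}. Now count as in (ii).
\end{proof}

\section{$\ell$-adic monodromy groups}\label{S:monodromy}

We use the notation of \S\ref{SS:other}. A prime that splits completely in $K^\conn$ has the same norm and Frobenius polynomial as the primes above it. So in \S\S\ref{S:monodromy}--\ref{S:datum} we may assume that $K=K^\conn$. Let $E_\p$ be the splitting field of $P_\p$, and let $\Phi_\p$ be the group generated by its zeros.

\subsection{Generic primes}\label{SS:generic}

No rational form is needed in this subsection. The results are due to Serre \cite{Ser81,Ser00}.

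\begin{prop}\label{P:Serre}
Let $G'$ be a connected linear algebraic group over $\QQ_\ell$, and let $\rho\colon\Gal_K\to G'(\QQ_\ell)$ be a continuous, finitely ramified homomorphism with Zariski dense image. Let $Z\subsetneq G'$ be closed and stable under conjugation. Then, for some $\delta>0$, there are $O(x/(\log x)^{1+\delta})$ primes $\p$ with $N(\p)\leq x$ and $\rho(\Frob_\p)\in Z$.
\end{prop}
\begin{proof}
Every nonempty open subset of the $\ell$-adic Lie group $\rho(\Gal_K)$ is Zariski dense in $G'$. So $Z$ meets this group in an analytic subset of smaller dimension, and \cite[Th\'eor\`eme~10]{Ser81} applies.
\end{proof}

Fix $\ell$. Let $X$ be the character group of the Cartan torus of $G_\ell$, let $r$ be its rank, and let $\chi_1,\dots,\chi_n$ be the weights of $V_\ell$; they generate $X$. A prime $\p$ of good reduction is \defi{generic} if $\Phi_\p\cong\ZZ^r$.

\begin{lemma}\label{L:generic}\hfill
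\begin{romanenum}
\item There is a constant $c$, depending only on $n$ and $j$, with the following property. Let $B$ be the set of nonzero characters $\sum e_i\chi_i$ with $|e_i|\leq c$. If $\p\nmid\ell$ has good reduction and prime norm and is not generic, then some $\chi\in B$ kills $t_{\rho_\ell(\Frob_\p)}$.
\item For some $\delta>0$, all but $O(x/(\log x)^{1+\delta})$ of the primes of norm at most $x$ are generic. In particular, $r$ is independent of $\ell$.
\item Given $n$ and $j$, there are only finitely many possibilities for $(\Psi(G_\ell),\chi_1,\dots,\chi_n)$ up to isomorphism.
\end{romanenum}
\end{lemma}
\begin{proof}
Suppose that $N(\p)=p$ is prime. Put $t:=t_{\rho_\ell(\Frob_\p)}$ and $\pi_i:=\chi_i(t)$, and let $L_\p$ be the group of $e\in\ZZ^n$ with $\prod\pi_i^{e_i}=1$. The $\pi_i$ are algebraic integers with $\pi_i\bar\pi_i=p^j$. So they are units away from $p$, and their valuations at the primes of $E_\p$ above $p$ lie between $0$ and $j\cdot n!$.

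A product of powers of the $\pi_i$ has the same absolute value at all archimedean places. By the product formula and Kronecker's theorem, it is a root of unity exactly when its valuations above $p$ vanish. This is a linear condition on $e$ with bounded coefficients. The number of roots of unity in $E_\p$ is also bounded. Hence $L_\p$ belongs to a finite list that depends only on $n$ and $j$.

Choose $c$ so that each group in the list is generated by vectors with entries at most $c$ in absolute value. The kernel of the surjection $X\to\Phi_\p$, $\chi\mapsto\chi(t)$, is the image of $L_\p$. This proves (i).

Part (ii) follows from Proposition~\ref{P:Serre}, applied to the zero locus of the class function $\prod_{\chi\in B}(1-\chi)$, since only $O(\sqrt x)$ primes have norm at most $x$ and not prime.

Finally, $X\cong\ZZ^n/L_\p$ for a generic $\p\nmid\ell$ of prime norm. The roots are differences of weights, and the reflections permute the weights. This proves (iii).
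\end{proof}

\subsection{Large image}

From now until the end of \S\ref{S:datum}, fix a rational form $G\subseteq\GL_V$ and use the notation of \S\ref{S:reductive} for $G$. Enlarge $S$ to contain the primes that ramify in $K$ or lie below a prime of bad reduction.

Call a prime $\ell\geq5$ with $\ell\notin S$ \defi{maximal} if $G_{\QQ_\ell}$ has a reductive model $\calG_\ell$ over $\ZZ_\ell$ with the following two properties. First, $\rho_\ell(\Gal_K)\subseteq\calG_\ell(\ZZ_\ell)$. Second, the image of the reduction $\bar\rho_\ell$ contains the image $N_\ell$ of $\calG_\ell^\scn(\FF_\ell)$.

\begin{prop}\label{P:maximal}
The maximal primes have Dirichlet density $1$. If $Y=A$ and $j=1$, all sufficiently large primes are maximal.
\end{prop}
\begin{proof}
Let $U$ be the preimage in $G^\scn(\QQ_\ell)$ of the image of $\Gal_K$ in $G^{\mathrm{ad}}(\QQ_\ell)$. Larsen \cite[Theorem~3.17]{Lar} proved that $U$ is hyperspecial for $\ell$ in a set of Dirichlet density $1$. Take such an $\ell\geq5$ for which $G_{\QQ_\ell}$ is unramified.

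The compact group $\rho_\ell(\Gal_K)$ normalizes $U$, so it fixes the corresponding hyperspecial point of the building. It therefore lies in $\calG_\ell(\ZZ_\ell)$ for a reductive model with $\calG_\ell^\scn(\ZZ_\ell)=U$. Commutators depend only on images in $G^{\mathrm{ad}}$, so $\rho_\ell(\Gal_K)$ contains the image of $[U,U]$. This image reduces onto $N_\ell$.

For abelian varieties and large $\ell$, the Zariski closure of the Galois image over $\ZZ_\ell$ is reductive, and its group of $\ZZ_\ell$-points has the same commutator subgroup as the image; see \cite{Win} or \cite[Theorem~1.2]{Zyw19}.
\end{proof}

For maximal $\ell$, let $r_\ell\colon\Gal_K\to J_\ell:=\calG_\ell(\FF_\ell)\times\FF_\ell^\times$ be the product of $\bar\rho_\ell$ and the cyclotomic character. The commutator subgroup of $J_\ell$ is $N_\ell$.

\begin{lemma}\label{L:independent}
If $\ell\neq\ell'$ are maximal, then the image of $(r_\ell,r_{\ell'})$ contains $N_\ell\times N_{\ell'}$.
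\end{lemma}
\begin{proof}
The commutator subgroup of the image lies in $N_\ell\times N_{\ell'}$, and it surjects onto both factors since they are perfect. The simple quotients of $N_\ell$ are of Lie type in characteristic $\ell$. No simple group is of Lie type in two different characteristics $\geq5$ \cite[\S6]{Ser13}. Now apply Goursat's lemma.
\end{proof}

\subsection{A sieve}

A number field $L$ of degree $n_L$ that is unramified outside a set of primes $S'$ satisfies
\begin{equation}\label{E:disc}
\log d_L\leq n_L\sum_{p\in S'}(\log p+\log n_L);
\end{equation}
see \cite[\S1]{Ser81}. Suppose that $L/K$ is Galois, and let $f$ be a class function on $\Gal(L/K)$ with $|f|\leq1$ and mean $\bar f$. The effective Chebotarev theorem \cite{LO}, \cite[\S2]{Ser81} gives
\begin{equation}\label{E:Cheb}
\sum_{N(\p)\leq x}f(\Frob_\p)-\bar f\Li(x)\ll
\begin{cases}
x^\beta+n_Lx\,e^{-c_0\sqrt{(\log x)/n_L}}&\text{if }\log x\geq c_1n_L(\log d_L)^2,\\
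\sqrt x\,(\log d_L+n_L\log x)&\text{under GRH}.
\end{cases}
\end{equation}
The sum is over unramified primes, and all the constants are absolute. The term $x^\beta$ is present only if $\zeta_L$ has an exceptional zero $\beta$. By Stark \cite[Theorem~3 and \S3]{Sta}, such a $\beta$ is a zero of $\zeta_M$ for a field $K\subseteq M\subseteq L$ with $[M:K]\leq2$, and $1-\beta\gg_{[M:\QQ]}1/d_M$.

The following is an application of Tur\'an's second moment method.

\begin{prop}\label{P:sieve}
Fix a sufficiently small $\eta>0$. Put $z:=(\log x)^\eta$, or $z:=x^\eta$ if GRH is assumed. Let $\Lambda$ be a set of $m\geq1$ maximal primes $\ell\leq z$, and let $c>0$. For each $\ell\in\Lambda$, let $U_\ell\subseteq J_\ell$ be stable under conjugation and contain a proportion at least $c$ of every coset of $N_\ell$.

Then there are $O(x/(c^2m\log x))$ primes $\p$ of norm at most $x$, not above $S\cup\Lambda$, such that $r_\ell(\Frob_\p)\notin U_\ell$ for all $\ell\in\Lambda$. The constant does not depend on $\Lambda$ or the $U_\ell$.
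\end{prop}
\begin{proof}
Define the class function $f_\ell(y):=1_{U_\ell}(y)-|U_\ell\cap yN_\ell|/|N_\ell|$ on $J_\ell$, and write $f_\ell(\p)$ for its value at $r_\ell(\Frob_\p)$. A prime that is being counted has $\sum_\ell f_\ell(\p)\leq-cm$. So the number $Q$ of these primes satisfies
\[
c^2m^2Q\leq\sum_\p\Big(\sum_{\ell\in\Lambda}f_\ell(\p)\Big)^2\leq m\sum_\p1+\sum_{\ell\neq\ell'}\Big|\sum_\p f_\ell(\p)f_{\ell'}(\p)\Big|,
\]
where $\p$ runs over all primes of norm at most $x$ not above $S\cup\Lambda$. The first term is $O(mx/\log x)$.

Let $L$ be the field cut out by $(r_\ell,r_{\ell'})$. The function $f_\ell$ has mean $0$ on each coset of $N_\ell$. So $f_\ell f_{\ell'}$ has mean $0$ on $\Gal(L/K)$, by Lemma~\ref{L:independent}. By \eqref{E:disc} and Stark's results, $n_L$, $\log d_L$ and $(1-\beta)^{-1}$ are all $\ll z^{O(1)}$. For small $\eta$, the estimate \eqref{E:Cheb} shows that each inner sum is $O(x/(\log x)^2)$, or $O(x^{2/3})$ under GRH. This includes the at most $[K:\QQ](|S|+m)$ omitted primes. In both cases the bound is $O(x/(m\log x))$, since $m\leq z$.
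\end{proof}

\section{Galois groups of Frobenius polynomials}\label{S:Galois}

Let $k$ be the field fixed by $\ker\mu_G=\ker\varphi$. From now on, generic primes are assumed not to lie above $S$.

\subsection{Frobenius tori}

For each generic $\p$, choose $t_\p\in T(\Qbar)$ above $F_\p\in(T/W)(\QQ)$. The map
\begin{equation}\label{E:iota}
X\to\Phi_\p,\qquad\chi\mapsto\chi(t_\p)
\end{equation}
takes the weights of $V$ to the zeros of $P_\p$, with multiplicities. It is a surjection between free groups of rank $r$, and hence an isomorphism. Let $\varphi_\p\colon\Gal_\QQ\to\Aut(X)$ be the action transported from $\Phi_\p$. Its kernel is $\Gal_{E_\p}$.

For each $\ell$, fix a lift $\sigma_\ell\in\Gal_{\QQ_\ell}\subseteq\Gal_\QQ$ of Frobenius. If $\ell$ is maximal and splits completely in $k$, then $\sigma_\ell\in\Gal_k$. Moreover $\calG_\ell$ is then split, because it is quasi-split and its Cartan torus is split.

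\begin{lemma}\label{L:action}
Let $\p$ be generic.
\begin{romanenum}
\item We have $\varphi_\p(\sigma)\in W\varphi(\sigma)$ for all $\sigma\in\Gal_\QQ$. In particular, $\varphi_\p$ induces $\mu_G$, we have $k\subseteq E_\p$, and $\varphi_\p(\Gal_k)\subseteq W$.
\item Let $\ell$ be maximal and split completely in $k$, with $\p\nmid\ell$. If $\bar\rho_\ell(\Frob_\p)$ has type $C$, then $\varphi_\p(\sigma_\ell)\in C$.
\end{romanenum}
\end{lemma}
\begin{proof}
Since $F_\p$ is rational, $\sigma(t_\p)=w_\sigma^{-1}t_\p$ for some $w_\sigma\in W$. Then
\[
\sigma(\chi(t_\p))=(\varphi(\sigma)\chi)(w_\sigma^{-1}t_\p)=(w_\sigma\varphi(\sigma)\chi)(t_\p),
\]
so $\varphi_\p(\sigma)=w_\sigma\varphi(\sigma)$. This proves (i).

In (ii), put $g:=\bar\rho_\ell(\Frob_\p)$ and $w:=w_{\sigma_\ell}=\varphi_\p(\sigma_\ell)$. The point $t_\p$ is integral at $\ell$, and by Definition~\ref{D:form}(b) we may take its reduction as $t_g$. Frobenius sends this reduction to $w^{-1}t_g$. As $t_g$ has trivial stabilizer, $w$ lies in $C$.
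\end{proof}

\subsection{Subfields of small discriminant}\label{SS:subfields}

Choose $\ell_0$, depending only on $\Psi(G)$, such that the proportions in Lemma~\ref{L:count}(ii) and (iii) are at least $1/(3|W|)$ for $\ell\geq\ell_0$. Take $z$ as in Proposition~\ref{P:sieve}. Let $\Lambda$ be the set of maximal primes in $[\ell_0,z]$ that split completely in $k$, and put $m:=|\Lambda|$. The $O(m)$ primes of $K$ above $\Lambda$ are absorbed in the error terms below.

\begin{prop}\label{P:subfields}
Let $\theta\geq2$. All but $O(\theta^{O(1)}x/(m\log x))$ of the generic primes $\p$ of norm at most $x$ have the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi_\p(\Gal_k)=W$, and hence $\varphi_\p(\Gal_\QQ)=\Gamma$;
\item every Galois subfield $M\subseteq E_\p$ with $d_M\leq\theta$ lies in $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider pairs $(M,C)$, where $M/\QQ$ is Galois of degree at most $n!$ with $d_M\leq\theta$, and $C$ is a conjugacy class of $W$. There are $O_d(\theta^{(d+2)/4})$ number fields of degree $d$ with discriminant at most $\theta$ in absolute value \cite{Sch}. So there are $\theta^{O(1)}$ pairs. For each pair and each $\ell\in\Lambda$, put
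\[
C_\ell:=\begin{cases}C&\text{if $\sigma_\ell$ is trivial on $M$,}\\ \{1\}&\text{otherwise.}\end{cases}
\]

We claim that if $\p$ fails (a) or (b), then some pair satisfies $\varphi_\p(\sigma_\ell)\notin C_\ell$ for all $\ell\in\Lambda$. Suppose that (a) fails. By Jordan's lemma, the proper subgroup $\varphi_\p(\Gal_k)$ misses a class $C$, and we use $(\QQ,C)$. Suppose instead that (a) holds and that $M$ violates (b). Then $W':=\varphi_\p(\Gal_{Mk})$ is a proper normal subgroup of $W$. An element $\sigma\in\Gal_k$ is trivial on $M$ if and only if $\varphi_\p(\sigma)\in W'$. So we may use $(M,C)$ for any class $C\subseteq W-W'$. This proves the claim.

Now fix a pair. Let $U_\ell$ be the set of elements of $J_\ell$ whose first coordinate has type $C_\ell$. If $\p$ does not lie above $\Lambda$ and $\varphi_\p(\sigma_\ell)\notin C_\ell$ for all $\ell\in\Lambda$, then $r_\ell(\Frob_\p)\notin U_\ell$ for all $\ell\in\Lambda$, by Lemma~\ref{L:action}(ii). By Lemma~\ref{L:count}(ii) and Proposition~\ref{P:sieve}, there are $O(x/(m\log x))$ such $\p$. Summing over the pairs completes the proof.
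\end{proof}

\section{Finding the root datum}\label{S:datum}

\subsection{Orthogonal and symplectic roots}

Let $\p$ be generic, with residue characteristic $p$. For each root $\alpha$, the rational number $\nu_\alpha(F_\p)$ is nonzero, because $-1\notin\Phi_\p$. Let $d_\alpha(\p)$ be the product of the primes $\ell\neq p$ at which it has odd valuation.

\begin{prop}\label{P:orthogonal}
If $\alpha$ is orthogonal, then $d_\alpha(\p)$ is bounded as $\p$ runs over the generic primes.
\end{prop}
\begin{proof}
For $\ell\notin S$, let $\psi_\ell\colon\Gal_K\to\ZZ/2\ZZ$ be the parity of the valuation of $\sn\circ\rho_\ell$, with $\sn$ as in Lemma~\ref{L:spinor}. For generic $\p\nmid\ell$, we have $\ell\mid d_\alpha(\p)$ if and only if $\psi_\ell(\Frob_\p)\neq0$. So it suffices to show that $\psi_\ell=0$ for all large $\ell$.

We first show that, for large $\ell$, the character $\psi_\ell$ is trivial on the inertia group $I$ at a prime above $\ell$. Put $q:=\ell^{n!}$, and let $\omega\colon I\to\FF_q^\times$ be a fundamental character. We use Serre's tame inertia conjecture, proved in general in \cite{Caruso}. Since $\ell$ is unramified in $K$ and $Y$ has good reduction above $\ell$, it says that $I$ acts on the semisimplification of $H^j(Y_{\Kbar},\FF_\ell)^\vee\otimes\overline{\FF}_\ell$ by characters $\omega^e$, where the $n!$ digits of $e$ in base $\ell$ lie in $[0,j]$. In particular $0\leq e\leq j(q-1)/(\ell-1)$.

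Choose $\sigma\in I$ such that $\omega(\sigma)$ generates $\FF_q^\times$, and put $t:=t_{\rho_\ell(\sigma)}$. Each $a'\in\Gamma a$ is a fixed integer combination of the weights of $V$. So $a'(t)$ is a unit that reduces to $\omega(\sigma)^e$ for an integer $e=O((q-1)/\ell)$. For large $\ell$ we have $|e|<(q-1)/2$, and the reduction is not $-1$. Hence $\nu_\alpha(\rho_\ell(\sigma))$ is a unit, and $\psi_\ell(\sigma)=0$. For odd $\ell$ the group $I$ has only one character of order $2$, and that character is nontrivial on $\sigma$. So $\psi_\ell(I)=0$.

Thus, for large $\ell$, the character $\psi_\ell$ is unramified outside $S$. There are finitely many such characters. Suppose that a nonzero one, $\psi$, equals $\psi_\ell$ for infinitely many $\ell$. The generic primes have density $1$, so one of them has $\psi(\Frob_\p)\neq0$. Then $d_\alpha(\p)$ has infinitely many prime factors, which is impossible.
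\end{proof}

\begin{prop}\label{P:symplectic}
Let $\alpha$ be symplectic and let $2\leq\theta\leq m/2$. Then $d_\alpha(\p)>\theta$ for all but $O(\theta x/(m\log x))$ of the generic primes of norm at most $x$.
\end{prop}
\begin{proof}
We may assume that $N(\p)=p$. If $d_\alpha(\p)\leq\theta$, then $d\,p^e\nu_\alpha(F_\p)$ is a square in $\QQ$ for some integers $d$ and $e$ with $0<|d|\leq\theta$ and $e\in\{0,1\}$. Fix $d$ and $e$. For each of the at least $m/2$ primes $\ell\in\Lambda$ with $\ell>\theta$, put
\[
U_\ell:=\{(g,u)\in J_\ell: d\,u^e\nu_\alpha(g)\text{ is a nonsquare in }\FF_\ell\}.
\]
Then $r_\ell(\Frob_\p)\notin U_\ell$ whenever $\ell\neq p$. Apply Lemma~\ref{L:count}(iii) and Proposition~\ref{P:sieve}, and sum over $d$ and $e$.
\end{proof}

\begin{lemma}\label{L:primitive}
The Mumford--Tate group of an abelian variety has no orthogonal or symplectic roots.
\end{lemma}
\begin{proof}
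Let $\alpha$ be a root. The weights of $V_A$ are minuscule \cite[\S4.4]{Zyw20} and generate $X$. So some weight pairs with $\alpha^\vee$ to give $\pm1$, and $\alpha^\vee\notin2X^\vee$.

The Hodge cocharacter defines an element $\mu\in X^\vee$, up to $W$, that takes the values $0$ and $1$ on the weights. Its $\Gamma$-conjugates therefore take values in $\{0,\pm1\}$ on the roots. Their span in $X^\vee\otimes\QQ$ is stable under $\Gamma$, so it corresponds to a connected normal subgroup over $\QQ$ through which the Hodge cocharacter factors. By the definition of $G_A^\circ$, this span is all of $X^\vee\otimes\QQ$. So some conjugate of $\mu$ pairs with $\alpha$ to give $\pm1$, and $\alpha\notin2X$.
\end{proof}

\subsection{Correctness of the construction}

\begin{lemma}\label{L:correct}
Let $\p$ be generic and let $\theta\geq d_k$. Suppose that \textup{(a)} and \textup{(b)} of Proposition~\ref{P:subfields} hold. Suppose also that $d_\alpha(\p)\leq\theta$ for all orthogonal $\alpha$, and $d_\alpha(\p)>\theta$ for all symplectic $\alpha$. Then $(P_\p,\theta)$ recovers $(G,V)$.
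\end{lemma}
\begin{proof}
Identify $X$ with $\Phi_\p$ by \eqref{E:iota}. This matches the weights with the zeros of $P_\p$, and the Galois action induces $\mu_G$ by Lemma~\ref{L:action}(i). By (b) and the inequality $\theta\geq d_k$, we have $k(P_\p,\theta)=k$. By (a), the reflections in step (2) are exactly the $s=s_\alpha$, and $a_s=a(t_\p)^{\pm1}$.

The Galois conjugates of $a_s$ are the numbers $a'(t_\p)$ with $a'\in\Gamma a$. So the norm in step (3) is $\nu_\alpha(F_\p)$. The only prime dividing $P_\p(0)=\pm N(\p)^{jn/2}$ is $p$, so the product in step (3) is $d_\alpha(\p)$. Lemma~\ref{L:roots}(i) now shows that $\alpha_s=\alpha(t_\p)^{\pm1}$. The coroots agree because they are determined by the roots and the reflections.
\end{proof}

\subsection{Proof of Theorems~\ref{T:main}, \ref{T:gap} and \ref{T:general}}

Take $z=(\log x)^\eta$ and $\theta_x:=\log\log(16x^{jn/2})$. Then $\theta_x\ll\log z$, and $\theta(P_\p)\leq\theta_x$ whenever $N(\p)\leq x$.

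We first bound $m$ from below. By Proposition~\ref{P:maximal}, the maximal primes that split completely in $k$ have Dirichlet density $\lambda:=1/[k:\QQ]$. Since $\sum_{\ell>z}\ell^{-1-1/\log z}=O(1)$, we obtain
\[
(\lambda-o(1))\log\log z\leq\sum_{\ell\in\Lambda}\frac1\ell\leq\log\log m+O(1).
\]
Hence $\log m\geq(\log z)^{\lambda/2}$, and $m$ eventually exceeds every fixed power of $\theta_x$.

Apply Propositions~\ref{P:subfields} and \ref{P:symplectic} with $\theta=\theta_x$. Their conclusions remain true for the smaller parameter $\theta(P_\p)$. Moreover $\theta(P_\p)\to\infty$ as $N(\p)\to\infty$. So, apart from finitely many $\p$, it exceeds $d_k$ and the bounds of Proposition~\ref{P:orthogonal}. By Lemmas~\ref{L:generic}(ii) and \ref{L:correct}, the number of $\p\in\Sigma(x)$ for which $P_\p$ does not recover $(G,V)$ is
\begin{equation}\label{E:total}
\ll\frac{x}{(\log x)^{1+\delta}}+\frac{\theta_x^{O(1)}\,x}{m\log x}
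\end{equation}
for some $\delta>0$. This proves Theorem~\ref{T:general}.

Now let $A$ satisfy the Mumford--Tate conjecture. Then $G_A^\circ$ is a rational form for $(A,1)$, by \cite{KZ}. All large primes are maximal, so $m\gg z/\log z$. The first part of Theorem~\ref{T:main} follows from \eqref{E:total}. Theorem~\ref{T:gap} follows from Lemmas~\ref{L:generic}(ii) and \ref{L:action}(i), together with Proposition~\ref{P:subfields} for $\theta=(\log x)^\delta$ and $\delta$ small.

Conversely, suppose that $P_{A,\p}$ recovers $(G_A^\circ,V_A)$. Then $\Phi_\p$ is free, of rank equal to the rank of $G_A^\circ$. For $\p\nmid\ell$, the semisimple element $\rho_\ell(\Frob_\p)$ generates a dense subgroup of a torus of that dimension in $G_{A,\ell}^\circ\subseteq(G_A^\circ)_{\QQ_\ell}$. So the two groups have the same rank. By Larsen and Pink \cite[Theorem~4.3]{LP}, this implies the Mumford--Tate conjecture for $A$. \qed

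\subsection{Proof of Theorem~\ref{T:GRH}}\label{SS:GRH}

In this subsection all constants depend only on $g$. The extension $K^\conn/K$ has bounded degree and is unramified at primes of good reduction. So passing to $K^\conn$ multiplies $H$ by at most $O(1)$. We take $S$ to be the set of primes dividing $2D$, so that $|S|\ll H$. By Lemma~\ref{L:generic}(iii), the constants in Lemma~\ref{L:count} depend only on $g$ when $B$ is as in Lemma~\ref{L:generic}(i).

We use Zywina's effective open image theorem \cite[Theorems~1.2 and 1.4]{Zyw19}. Under GRH it gives a $\gamma_0$, depending only on $g$, such that for all $\ell\geq H^{\gamma_0}$ with $\ell\notin S$ the following hold. The Zariski closure $\calG_\ell$ of the Galois image over $\ZZ_\ell$ is reductive. The image has index $O(1)$ in $\calG_\ell(\ZZ_\ell)$, and the two groups have the same commutator subgroup. In particular, such an $\ell$ is maximal.

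Put $z=x^\eta$. By \eqref{E:disc}, a field $L$ cut out by at most two of the $r_\ell$ with $\ell\leq2z$ satisfies $n_L+\log d_L\leq(Hz)^{O(1)}$. Choose $\eta$ small and then $\gamma_1$ large, in terms of $g$. For $x\geq H^{\gamma_1}$, the error in \eqref{E:Cheb} is then $O(x^{2/3})$ for all these fields. Hence $|\Sigma(x)|\asymp x/\log x$, and the proofs of Propositions~\ref{P:sieve} and \ref{P:subfields} give constants that depend only on $g$.

Next we count the primes that are not generic. After increasing $\gamma_1$, we can choose a prime $\ell\in[z,2z]$ with $\ell\notin S$ and $\ell\geq H^{\gamma_0}$. By Lemma~\ref{L:count}(i) and the index bound, a proportion $O(1/\ell)$ of the elements $y\in\bar\rho_\ell(\Gal_K)$ have $t_y$ killed by an element of $B$. At most $H^{O(1)}\sqrt x$ primes of norm at most $x$ lie above $S\cup\{\ell\}$ or have composite norm. So Lemma~\ref{L:generic}(i) and \eqref{E:Cheb} show that $O(x^{1-\eta})$ primes in $\Sigma(x)$ are not generic.

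Taking $x=H^{\gamma_1}$ with $\gamma_1$ large, we find a generic prime $\q$ with $N(\q)\leq H^{\gamma_1}$. The field $E_\q$ contains $k$. It is ramified only at primes dividing the product of the nonzero differences of the zeros of $P_{A,\q}$. So $d_k\leq d_{E_\q}\leq H^{O(1)}$ by \eqref{E:disc}.

Finally, let $x\geq H^\gamma$ with $\gamma$ large. Applying \eqref{E:Cheb} to $k/\QQ$ gives $m\gg z/\log z$. Take $\theta=x^\delta$. By Proposition~\ref{P:subfields} and Lemmas~\ref{L:primitive} and \ref{L:correct}, the pair $(P_{A,\p},x^\delta)$ recovers $(G_A^\circ,V_A)$ for all but $O(x^{1-\eta+O(\delta)})$ primes in $\Sigma(x)$, provided that $x^\delta\geq\max\{2,d_k\}$. The theorem follows on choosing $\delta$ small and then $\gamma$ large. \qed

\section{Proof of Theorem~\ref{T:unconditional}}\label{S:unconditional}

No conjecture is assumed in this section.

\begin{prop}\label{P:rigid}
Let $A/K$ and $A'/K'$ be abelian varieties with $[A]\neq[A']$. For some $\delta>0$, there are $O(x/(\log x)^{1+\delta})$ primes $\p\in\Sigma(x)$ for which $P_{A,\p}$ is a Frobenius polynomial of $A'$.
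\end{prop}
\begin{proof}
We may assume that $K=K^\conn$. Fix a prime $\ell$. By Lemma~\ref{L:generic}(ii), we need only count those $\p$ for which $\Phi_\p$ is torsion-free and $N(\p)=p$ is a prime, different from $\ell$ and unramified in $K$ and $K'$.

Suppose that $P_{A,\p}=P_{A',\p'}$. Comparing degrees and constant terms gives $N(\p')=p$. So $\p$ and $\p'$ define a homomorphism $K\otimes_\QQ K'\to\QQ_p$. It factors through one of the finitely many field factors $L$ of $K\otimes_\QQ K'$, and it gives a prime $\PP$ of $L$ of norm $p$ above both $\p$ and $\p'$. It suffices to count these $\PP$ for a fixed $L$.

Put $A'':=A_L\times A'_L$, and let $L^\conn$ be the field cut out by the component group of $G_{A'',\ell}$. The zeros of $P_{A'',\PP}=P_{A,\p}^2$ generate a torsion-free group. So Frobenius at $\PP$ generates a dense subgroup of a torus in $G_{A'',\ell}$, and $\PP$ splits completely in $L^\conn$.

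Let $Z\subseteq G_{A'',\ell}^\circ$ be the locus where the characteristic polynomials on $V_\ell(A)$ and $V_\ell(A')$ agree. It contains the Frobenius elements above $\PP$. If $Z$ were the whole group, these two semisimple representations of $\Gal_{L^\conn}$ would be isomorphic. Then $A$ and $A'$ would be isogenous over $L^\conn$ by Faltings \cite{Fal}, contrary to $[A]\neq[A']$. So Proposition~\ref{P:Serre} applies over $L^\conn$.
\end{proof}

\subsection{Proof of (i)}

Up to isomorphism, there are countably many pairs consisting of a number field and a nonzero abelian variety over it. List them as $A_1,A_2,\dots$. For a Frobenius polynomial $P$, define $\calR(P):=[A_i]$, where $i$ is the least index for which $P$ is a Frobenius polynomial of $A_i$.

Suppose that $A=A_{i_0}$. If $\calR(P_{A,\p})\neq[A]$, then $P_{A,\p}$ is a Frobenius polynomial of some $A_i$ with $i<i_0$ and $[A_i]\neq[A]$. There are finitely many such $i$, so Proposition~\ref{P:rigid} gives the stated bound.

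It remains to see that the listed objects depend only on $[A]$. This is clear for $\End(A_{\Kbar})\otimes\QQ$. It is also clear for $G_{A,\ell}^\circ$ acting on $V_\ell(A)$, since this group is the Zariski closure of the image of any sufficiently small open subgroup of $\Gal_K$.

The pair $(G_A^\circ,V_A)$ is unchanged by isogenies, so we need only compare two embeddings $\Kbar\hookrightarrow\CC$. By Deligne's theorem, Hodge classes on abelian varieties are absolute Hodge. Hence the two Betti realizations are fibre functors over $\QQ$ on the same Tannakian category, and their automorphism groups are the two Mumford--Tate groups \cite[I.2.11 and II.6]{DMOS}. An isomorphism of the functors over $\Qbar$ exhibits the groups as inner forms of each other, compatibly with their representations. So the root data, outer actions and weights agree. Over $\QQ_\ell$, both functors are isomorphic to the $\ell$-adic realization. So the groups and their representations are isomorphic over $\QQ_\ell$. \qed

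\subsection{Proof of (ii)}

Suppose that $[A]=[A']$. There is a number field $L$, with embeddings of $K^\conn$ and $(K')^\conn$, such that $A_L$ and $A'_L$ are isogenous. Almost every prime $\PP$ of $L$ is unramified of degree $1$ over $\QQ$ and lies above primes $\p$ and $\p'$ of good reduction for $A$ and $A'$. These split completely in $K^\conn$ and $(K')^\conn$, and $P_{A,\p}=P_{A',\p'}$.

The primes of $L$ above a set of density $0$ in $K$ or $K'$ have density $0$. We can therefore choose such primes $\PP_1,\dots,\PP_m$ in turn, avoiding the exceptional sets for both $A$ and $A'$. Then
\[
I(A)=f(P_{A,\p_1},\dots,P_{A,\p_m})=f(P_{A',\p_1'},\dots,P_{A',\p_m'})=I(A'),
\]
as required. \qed

\end{document}
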